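\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\ep}{\varepsilon}
\newcommand{\PC}{\overline{P_C}}
\newcommand{\PS}{\overline{P_S}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

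\title{Connected and contractible perimeter in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the lower semicontinuous envelopes of the perimeter along connected and along contractible smooth sets, for all sets of finite measure in $\R^n$. In the plane we remove the assumption on the boundary from the formulas of Dayrens, Masnou, Novaga and Pozzetta, which acquire an explicit additional term. In $\R^3$ the contractible perimeter is the least Dirichlet energy of a countable family of Sobolev spheres enclosing the set, and it is at most a universal multiple of the perimeter. In dimension four and higher it equals the perimeter. As an application we compute it for round solid tori.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many variational models prescribe the topology of the unknown shape. A vesicle is bounded by one membrane of spherical type, a drop may be forbidden to split, and the region to be extracted from an image is often known to be in one piece. Such constraints are lost under $L^1$ convergence, so one is led to relax the perimeter and to ask what the constraint costs in the limit. This paper answers the question for connectedness and for contractibility.

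A \emph{smooth set} is the interior of a nonempty compact smooth $n$-dimensional submanifold with boundary of $\R^n$, $n\ge2$. It is a \emph{smooth ball} if its closure is diffeomorphic to a closed ball. For a measurable set $E\subset\R^n$ with $|E|<+\infty$, the \emph{connected perimeter} and the \emph{contractible perimeter} are
\begin{align*}
\PC(E)&=\inf\Big\{\liminf_k P(E_k)\ :\ E_k \text{ smooth and connected},\ E_k\to E \text{ in } L^1\Big\},\\
\PS(E)&=\inf\Big\{\liminf_k P(E_k)\ :\ E_k \text{ smooth and contractible},\ E_k\to E \text{ in } L^1\Big\}.
\end{align*}
Both are lower semicontinuous in $L^1$, and $P\le\PC\le\PS$.

Dayrens, Masnou, Novaga and Pozzetta \cite{DMNP} introduced these functionals in the plane. They used the indecomposable and simple sets of \cite{ACMM}, and showed that smooth sets give the same envelopes. Their main theorem \cite[Theorem 4.1]{DMNP} concerns essentially bounded sets $E\subset\R^2$ of finite perimeter such that
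\begin{equation}\label{hyp}
\cH^1(\pa E\sm\pa^*E)=0 .
\end{equation}
It gives $\PC(E)=P(E)+2St(E)$ and $\PS(E)=P(E)+2St(E)+2St_c(E)$. Here $E^1$ and $E^0$ are the sets of points of density $1$ and $0$, and $St(E)$, $St_c(E)$ are the Steiner lengths of their closures. The extension to contractible sets in higher dimension is left open in \cite{DMNP}. We know of no later work that treats it, or that removes \eqref{hyp}.

Our first result settles the planar case.

\begin{thm}\label{thm2}
Let $E\subset\R^2$ be an essentially bounded set of finite perimeter. Then, in $[0,+\infty]$,
\begin{align*}
\PC(E)&=P(E)+2St(E)+2\cH^1\big(\pa(E^1)\cap E^0\big),\\
\PS(E)&=P(E)+2St(E)+2St_c(E)+2\cH^1\big(\pa(E^1)\sm\pa^*E\big).
\end{align*}
On all other planar sets of finite measure both functionals are infinite.
\end{thm}

The new terms vanish under \eqref{hyp}, and they cannot be dropped in general (Remark \ref{example}).

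In dimension three, Steiner trees are replaced by a problem of Plateau type. A map $u\in W^{1,2}(S^2;\R^3)$ has an integer-valued winding number $\Ind_u\in BV(\R^3)$, see Lemma \ref{index}.

\begin{thm}\label{thm3}
Let $E\subset\R^3$ have finite measure and finite perimeter. Then
\begin{equation}\label{formula3}
\PS(E)=\min\Big\{\sum_{i=1}^\infty\frac12\int_{S^2}|\nabla u_i|^2\ :\ u_i\in W^{1,2}(S^2;\R^3),\ \sum_{i=1}^\infty\Ind_{u_i}=\chi_E\Big\}.
\end{equation}
The minimum does not change if the Dirichlet energy is replaced by the area, or if the constraint is imposed only modulo $2$. Moreover, there is a universal constant $C_0$ such that
\begin{equation}\label{compar}
P(E)\le\PS(E)\le C_0\,P(E).
\end{equation}
\end{thm}

In particular, every boundary of finite area in $\R^3$ is a countable sum of Sobolev spheres of comparable total area. The optimal $C_0$ is larger than $1$ (Theorem \ref{torus}), but we do not determine it. In higher dimension the constraint costs nothing.

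\begin{thm}\label{thm4}
Let $E\subset\R^n$ have finite measure. If $n\ge4$ then $\PS(E)=P(E)$. If $n\ge3$ then $\PC(E)=P(E)$.
\end{thm}

The second assertion is elementary and is included for completeness. Our upper bounds for $\PS$ are obtained with smooth balls, and our lower bounds use only simple connectedness. Hence the theorems also hold if ``contractible'' is replaced by either of these conditions.

Several earlier ideas enter the proofs. The planar lower bound follows the strategy of \cite{DMNP}, which counts the multiplicity of limit curves. Lengths in which cracks count twice also appear in Cerf's relaxation with respect to the Hausdorff distance \cite{Ce} and in the recent paper \cite{GPT}. The lower bound in \eqref{formula3} is a bubbling argument in the spirit of \cite{BC}. The upper bound uses the tower construction of Papakyriakopoulos \cite{Pa}, with double covers as in \cite{SW}, and an area comparison of the kind introduced by Meeks and Yau \cite{MY}. For \eqref{compar} we reduce to almost minimal sets, as Young \cite{Yo} did to bound the nonorientability of cycles; the flatness of such sets is studied in \cite{AP}. The first part of Theorem \ref{thm4} is an embedded counterpart of White's theorem \cite{Wh} that least-area problems for maps reduce to homological ones when the domain has dimension at least three.

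Section \ref{sec:prel} collects notation and tools. Sections \ref{sec:2}, \ref{sec:3} and \ref{sec:4} contain the proofs of Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}, respectively. In Section \ref{sec:app} we compute $\PS$ on round tori and characterize the smooth subsets of $\R^3$ on which it equals $P$.

\section{Notation and preliminary results}\label{sec:prel}

\subsection{Notation}
We refer to \cite{AFP,Ma} for sets of finite perimeter.
\begin{itemize}
\item $\pa^*E=\R^n\sm(E^0\cup E^1)$, and $P(E;A)=\cH^{n-1}(\pa^*E\cap A)$.
\item $\cN_t(A)$ is the open $t$-neighbourhood of $A$, and $B_r=B_r(0)$.
\item $(\gamma)$, $L(\gamma)$ and $\Ind_\gamma$ are the image, length and winding number of a closed planar curve $\gamma$.
\item A \emph{continuum} is a nonempty compact connected set.
\item $C$ denotes a universal constant, unless a dependence is indicated.
\end{itemize}

\subsection{Planar continua and the Steiner problem}
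We use the following classical facts.
\begin{itemize}
\item[(F1)] If two closed connected sets cover $\R^2$, their intersection is connected. This is the unicoherence of the plane \cite[\S57]{Ku}.
\item[(F2)] The union of a nonempty closed connected set $K\subset\R^2$ and of any components of $\R^2\sm K$ is closed and connected.
\item[(F3)] A continuum of finite length is a Lipschitz image of $[0,1]$, hence arcwise connected \cite{AO}. If $\Gamma$ is a finite union of such continua, then $|\cN_t(\Gamma)|/t\to2\cH^1(\Gamma)$ as $t\to0$ \cite[3.2.39]{Fe}.
\item[(F4)] Let $(U_i)$ be a countable partition of $\R^2$, up to null sets, with $\sum_iP(U_i)<+\infty$. Then $\cH^1$-almost every point lies in some $U_i^1$ or in some $\pa^*U_i\cap\pa^*U_j$ with $i\ne j$ \cite[Theorem 4.17]{AFP}.
\item[(F5)] Let $E\subset\R^2$ have finite measure and perimeter. Up to an $\cH^1$-null set, $\pa^*E$ is a union of countably many rectifiable Jordan curves $J_i$ with $\sum_i\cH^1(J_i)=P(E)$, and $\chi_E=\sum_i\pm\chi_{\operatorname{int}(J_i)}$ in $L^1$ \cite{ACMM}.
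\end{itemize}

\begin{defn}
For an essentially bounded set $E\subset\R^2$ we put
\begin{align*}
St(E)&=\inf\{\cH^1(K\sm\overline{E^1}) : K\supset \overline{E^1}\text{ is a continuum}\},\\
St_c(E)&=\inf\{\cH^1(K\sm\overline{E^0}) : K\supset \overline{E^0}\text{ is closed and connected}\}.
\end{align*}
\end{defn}

These are the Steiner lengths of \cite{DMNP}, because the union of a compact set and of an optimal Steiner set of finite length is compact \cite{PS}. It is convenient to introduce also
\begin{align*}
\ell(E)&=\inf\{\cH^1(K\cap E^0) : K\supset E^1\text{ is a continuum}\},\\
\ell_c(E)&=\inf\{\cH^1(K\cap E^1) : K\supset E^0\text{ is closed and connected}\}.
\end{align*}
We have $\R^2\sm\overline{E^1}\subset E^0$, $\R^2\sm\overline{E^0}\subset E^1$ and $\pa^*E\subset\overline{E^0}\cap\overline{E^1}=\pa(E^1)$. Therefore
\begin{equation}\label{ell}
\ell(E)=St(E)+\cH^1(\pa(E^1)\cap E^0),\qquad \ell_c(E)=St_c(E)+\cH^1(\pa(E^1)\cap E^1).
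\end{equation}

\subsection{Sobolev spheres}
We identify $S^2$ with $\R^2\cup\{\infty\}$ by stereographic projection. For $u\in\cW:=W^{1,2}(S^2;\R^3)$ and $X\in C^1_c(\R^3;\R^3)$ we set
\[
\cD(u)=\frac12\int_{\R^2}|\nabla u|^2,\qquad \cA(u)=\int_{\R^2}|\pa_1u\times\pa_2u|,\qquad T_u(X)=\int_{\R^2}X(u)\cdot\pa_1u\times\pa_2u .
\]
These quantities are invariant under orientation-preserving conformal changes of variable. We have $\cA\le\cD$, with equality for conformal maps. The energy on a subset $Q\subset S^2$ is denoted by $\cD(u;Q)$.

\begin{lemma}\label{index}
For every $u\in\cW$ there is a unique integer-valued $\Ind_u\in BV(\R^3)$ such that $\int\Ind_u\dive X=T_u(X)$ for all $X$. For Lipschitz $u$ it is the usual winding number. Moreover:
\begin{itemize}
\item[i)] $\|\Ind_u\|_{L^1}\le C\cA(u)^{3/2}$, and if $u=v$ on an open set $O$ then
\[\|\Ind_u-\Ind_v\|_{L^1}\le C\big(\cD(u;S^2\sm O)+\cD(v;S^2\sm O)\big)^{3/2};\]
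\item[ii)] if $u_k\to u$ in $\cW$, then $\Ind_{u_k}\to\Ind_u$ in $L^1_{loc}$;
\item[iii)] $\|\Ind_u-\Ind_v\|_{L^1}\le\|u-v\|_{L^\infty}(\cD(u)+\cD(v))$.
\end{itemize}
\end{lemma}

\begin{proof}
For Lipschitz maps, the identity follows from Stokes' theorem and the degree formula for an extension of $u$ to the ball. It yields $|D\Ind_u|(\R^3)\le\cA(u)$. Every integer-valued $f\in BV(\R^3)$ satisfies $\int|f|\le\int|f|^{3/2}\le C|Df|(\R^3)^{3/2}$. If $u_k\to u$ in $\cW$, then $T_{u_k}(X)\to T_u(X)$. Density of smooth maps and compactness in $BV$ now give existence, i) and ii). Uniqueness is clear.

For smooth $u,v$, the function $\Ind_v-\Ind_u$ is the degree of the homotopy $H_t=(1-t)u+tv$. By the area formula its $L^1$ norm is at most $\|u-v\|_{L^\infty}\int_0^1\cA(H_t)\,dt$, which gives iii). The general case follows by mollification and ii).
\end{proof}

A \emph{family} is a finite or countable collection $\bu=(u_i)$ in $\cW$ with $\cA(\bu):=\sum_i\cA(u_i)<+\infty$. We put $\cD(\bu)=\sum_i\cD(u_i)$ and $\Ind_\bu=\sum_i\Ind_{u_i}$; the latter series converges in $L^1$ by i). The set where $\Ind_\bu$ is odd is denoted by $\Odd(\bu)$.

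\subsection{Thin surgeries}
Let $F\subset\R^n$ be a smooth set. Let $D$ be a smoothly embedded closed disc of dimension $j\le n-2$ which meets $\pa F$ transversally and exactly along $\pa D$. A \emph{thin surgery} along $D$ adds a tubular neighbourhood of $D$ to $F$ if $D$ lies outside $F$, removes it if $D$ lies inside, and rounds the corners.

\begin{lemma}\label{thin}
Suppose that $G$ is obtained from $F$ by finitely many thin surgeries and ambient isotopies. For every $\ep>0$ there is $G'$, ambient isotopic to $G$, with $|G'\Delta F|+|P(G')-P(F)|<\ep$.
\end{lemma}

\begin{proof}
A surgery with a tube of radius $t$ changes the volume by $O(t^{n-j})$ and the perimeter by $O(t^{n-j-1})$. The isotopy class of the result does not depend on small $t$. Perform the surgeries one at a time with very small radii, transporting each disc to the current set by an ambient isotopy.
\end{proof}

\section{Representation formulas in the plane}\label{sec:2}

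\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $|E|>0$. A smooth connected planar set has diameter at most half its perimeter. Hence a sequence of such sets which has bounded perimeters and converges to $E$ stays in a fixed disc. This proves the last assertion. The two formulas follow from \eqref{ell} and Propositions \ref{inf2}, \ref{supC} and \ref{supS} below.
\end{proof}

In the rest of the section, $E$ is essentially bounded, $|E|>0$ and $P(E)<+\infty$.

\subsection{Lim\,inf inequality}

\begin{lemma}\label{curve}
Let $\gamma_k$ be counterclockwise smooth Jordan curves, or constant curves, enclosing open sets $A_k$. Assume that they are uniformly Lipschitz and converge uniformly to $\gamma$. Then the open sets $A=\{\Ind_\gamma=1\}$ and $A'=\{\Ind_\gamma=0\}$ partition $\R^2\sm(\gamma)$ and have connected complements. Moreover $A_k\to A$ in $L^1$, $\pa^*A\subset(\gamma)$, and
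\[
\liminf_kL(\gamma_k)\ge\cH^1(\pa^*A)+2\cH^1\big((\gamma)\sm\pa^*A\big).
\]
\end{lemma}

\begin{proof}
Off the null set $(\gamma)$, we have $\Ind_{\gamma_k}=\Ind_\gamma$ locally for large $k$. Together with (F2), this gives everything except the inequality.

Since $\gamma_k'\to\gamma'$ weakly$^*$ in $L^\infty$, the Gauss--Green formula for $A_k$ passes to the limit. By the area formula, $D\chi_A$ is then, up to a rotation, the measure $\cH^1|_{(\gamma)}$ with density $\sum_{t\in\gamma^{-1}(x)}\gamma'(t)/|\gamma'(t)|$. This sum of unit vectors must vanish at almost every $x\in(\gamma)\sm\pa^*A$, so it has at least two terms there. We conclude because $\liminf_kL(\gamma_k)\ge L(\gamma)=\int\sharp\gamma^{-1}(x)\,d\cH^1(x)$.
\end{proof}

\begin{prop}\label{inf2}
We have $\PC(E)\ge P(E)+2\ell(E)$ and $\PS(E)\ge P(E)+2\ell(E)+2\ell_c(E)$.
\end{prop}

\begin{proof}
Let $E_k\to E$ be smooth and connected, with $P(E_k)\to p<+\infty$ and $P(E_k)\le M$. We parametrize boundary curves counterclockwise on $[0,1]$ with constant speed.

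Suppose first that the $E_k$ are contractible. Lemma \ref{curve} applies to a subsequence of their boundaries, and $E=A$ almost everywhere. Then $A\subset E^1$ and $A'\subset E^0$. So $\R^2\sm A'$ competes for $\ell(E)$ and $\R^2\sm A$ competes for $\ell_c(E)$. The respective costs are $\cH^1((\gamma)\cap E^0)$ and $\cH^1((\gamma)\cap E^1)$. The lemma gives $p\ge P(E)+2\ell(E)+2\ell_c(E)$.

In the general case, let $\gamma_{k,0}$ be the outer boundary of $E_k$. Let $\gamma_{k,1},\gamma_{k,2},\dots$ be the boundaries of the holes in order of decreasing length, followed by constant curves. Along a subsequence, $\gamma_{k,i}\to\gamma_i$ uniformly for every $i$. Put $U_0=\{\Ind_{\gamma_0}=0\}$ and $U_i=\{\Ind_{\gamma_i}=1\}$ for $i\ge1$. These open sets are pairwise disjoint, since a point of $U_i$ lies in the $i$-th component of $\R^2\sm\overline{E_k}$ for large $k$.

As $L(\gamma_{k,i})\le M/i$, the holes of index greater than $m$ have total area at most $M^2/(4\pi m)$. Hence $E,U_0,U_1,\dots$ partition the plane up to a null set. Let $\theta_i$ equal $1$ on $\pa^*U_i$, $2$ on $(\gamma_i)\sm\pa^*U_i$, and $0$ elsewhere. Lemma \ref{curve} and Fatou's lemma give
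\[
\int\sum_i\theta_i\,d\cH^1\le p .
\]
In particular (F4) applies to the partition.

The compact set $K=\R^2\sm\bigcup_iU_i$ contains $E^1$. By (F1) and induction, each $\R^2\sm\bigcup_{i\le m}U_i$ is a continuum. So $K$ is a continuum, being their decreasing intersection.

By (F4), almost every point of $\pa^*E$ lies in some $\pa^*U_i$, so $\sum_i\theta_i\ge1$ there. Almost every point of $K\cap E^0$ lies either in two of the sets $\pa^*U_i$, or in some $U_i^1\sm U_i\subset(\gamma_i)\sm\pa^*U_i$. So $\sum_i\theta_i\ge2$ there. Therefore $p\ge P(E)+2\cH^1(K\cap E^0)$.
\end{proof}

\subsection{Lim\,sup inequality}

\begin{prop}\label{supC}
We have $\PC(E)\le P(E)+2\ell(E)$.
\end{prop}

\begin{proof}
Let $K\supset E^1$ be a continuum with $\cH^1(K\cap E^0)<+\infty$, so that $|K\Delta E|=0$. Let $V_0,V_1,\dots$ be the components of $\R^2\sm K$, where $V_0$ is the unbounded one.

We claim that $\cH^1(\pa V_i\cap E^1)=0$. At $\cH^1$-almost every $x\in E^1$ we have $P(E;B_r(x))=o(r)$. By slicing in polar coordinates, the radii $\rho\in(r/2,r)$ for which $\chi_{E^1}$ is not essentially constant on $\pa B_\rho(x)$ form a set of measure $o(r)$. Since $x\in E^1$, so do the radii for which it is essentially zero. Thus there are arbitrarily small circles centred at $x$ almost all of whose points lie in $E^1$. These circles are contained in the closed set $K$. As $V_i$ is connected, $x\notin\overline{V_i}$, and the claim follows.

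Fix $m$, and put $V=V_0\cup\dots\cup V_m$, $K_m=\R^2\sm V$ and $\Gamma=\pa V\subset K$. By (F2), $K_m$ is a continuum. By (F1) and (F2), so is each $\pa V_i=\overline{V_i}\cap(\R^2\sm V_i)$. The claim gives
\[
\cH^1(\Gamma)\le P(E)+\cH^1(K\cap E^0).
\]
The functions $\min\{1,d(\cdot,V)/t\}$ converge to $\chi_{K_m}$ in $L^1$ as $t\to0$. Hence $\liminf_t|\cN_t(\Gamma)\sm V|/t\ge P(K_m)$. Since $\cN_t(K_m)\sm K_m=\cN_t(\Gamma)\cap V$, (F3) yields
\begin{equation}\label{mink}
\limsup_{t\to0}\frac{|\cN_t(K_m)\sm K_m|}{t}\le2\cH^1(\Gamma)-P(K_m).
\end{equation}

Let $d_t$ be a mollification of $d(\cdot,K_m)$ at scale $t^2$. By the coarea formula and Sard's theorem, it has a regular value $s\in(t^2,t)$ with
\[
P(\{d_t<s\})\le\frac{|\cN_{t+t^2}(K_m)\sm K_m|}{t-t^2}+t .
\]
The component of $\{d_t<s\}$ containing $K_m$ is smooth, obeys the same bound, and converges to $K_m$ as $t\to0$. So \eqref{mink} gives
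\[
\PC(K_m)\le2P(E)+2\cH^1(K\cap E^0)-P(K_m).
\]
Finally $K_m\to E$ in $L^1$, and we conclude by lower semicontinuity of $\PC$ and $P$.
\end{proof}

\begin{prop}\label{supS}
We have $\PS(E)\le P(E)+2\ell(E)+2\ell_c(E)$.
\end{prop}

\begin{proof}
Let $K$ and $K'$ be competitors of finite cost for $\ell(E)$ and $\ell_c(E)$. Their union is closed and dense, so it is $\R^2$. By (F1), $\Gamma=K\cap K'$ is a continuum. It contains $\pa^*E$, and
\[
\cH^1(\Gamma)\le P(E)+\cH^1(K\cap E^0)+\cH^1(K'\cap E^1).
\]
It suffices to prove that $\PS(E)\le2\cH^1(\Gamma)-P(E)$.

The curves $J_i$ of (F5) lie in the closed set $\Gamma$. Start from $Z=J_1\cup\dots\cup J_m$. As long as $Z$ is disconnected, add to it an arc of $\Gamma$ which joins two components of $Z$ and meets $Z$ only at its endpoints. Such an arc exists by (F3). At the end there is a closed curve $\gamma$ running once along each of $J_1,\dots,J_m$ and back and forth along each added arc. It satisfies
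\[
L(\gamma)\le2\cH^1(\Gamma)-\sum_{i\le m}\cH^1(J_i),
\]
and the set $E_m$ where $\Ind_\gamma$ is odd tends to $E$ as $m\to\infty$.

Mollify and perturb $\gamma$ to an immersion whose only multiple points are transversal double points. At a double point the curve splits into two loops. Reverse one of them and pull the two corners apart. This removes the double point, leaves a single closed curve, and preserves the parity of the winding number away from that point. After finitely many steps we obtain a smooth Jordan curve. Its length is at most $L(\gamma)+\ep$, and its interior differs from $E_m$ by a set of area less than $\ep$, for any given $\ep>0$. Hence $\PS(E_m)\le L(\gamma)$, and we let $m\to\infty$.
\end{proof}

\begin{remark}\label{example}
Let $(q_j)_{j\ge1}$ be dense in $[0,1]$, and let $E$ be the union of the discs with centres $(q_j,4^{-j})$ and radii $8^{-j}$. Then $\pa(E^1)\cap E^0=[0,1]\times\{0\}$ and $St(E)\le\sum_j4^{-j}$. Thus $\PC(E)=P(E)+2St(E)+2<+\infty$. More generally, whenever $\PS(E)<+\infty$, the formula of \cite{DMNP} for $\PS(E)$ holds if and only if the representative $E^1$ satisfies \eqref{hyp}.
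\end{remark}

\section{Representation formula in dimension three}\label{sec:3}

\begin{proof}[Proof of Theorem \ref{thm3}]
Proposition \ref{propcomp} gives \eqref{compar}, so $\PS(E)$ is finite. Proposition \ref{inf3} provides a family with $\Ind_\bu=\chi_E$ and $\cD(\bu)\le\PS(E)$. By Proposition \ref{sup3}, every family with $\Odd(\bv)=E$ satisfies $\PS(E)\le\cA(\bv)\le\cD(\bv)$.
\end{proof}

\subsection{Lim\,inf inequality}

\begin{prop}\label{inf3}
If $\PS(E)<+\infty$, there is a family $\bu$ with $\Ind_\bu=\chi_E$ and $\cD(\bu)\le\PS(E)$.
\end{prop}

For integer-valued $f\in L^1(\R^3)$ define
\[
\cG(f)=\inf\Big\{\liminf_k\cD(\bu_k)\ :\ \bu_k\text{ finite families},\ \Ind_{\bu_k}\to f\text{ in }L^1_{loc}\Big\}.
\]
By a diagonal argument, the infimum is attained when it is finite, and $\cG$ is lower semicontinuous. It is also subadditive, and $\cG(\Ind_\bu)\le\cD(\bu)$ for every family. We say that $u\in\cW$ \emph{splits off} from $f$ if
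\[
\cG(f-\Ind_u)+\cD(u)\le\cG(f).
\]
Constant maps always split off. The next two lemmas produce nonconstant ones.

\begin{lemma}\label{split}
Let $u_k\rightharpoonup u$ in $\cW$ and $\ep\in(0,1)$. Along a subsequence there are finite families $\bv_k$ with
\[
\cD(\bv_k)\le\cD(u_k)-\cD(u)+2\ep+o(1),\qquad
\|\Ind_{\bv_k}+\Ind_u-\Ind_{u_k}\|_{L^1}\le C'\ep+o(1),
\]
where $C'$ depends only on $\sup_k\cD(u_k)$.
\end{lemma}

\begin{proof}
Put $w_k=u_k-u$. Then $w_k\to0$ in $L^2$ and $\cD(w_k)=\cD(u_k)-\cD(u)+o(1)$. We may assume that $|\nabla w_k|^2+|\nabla u|^2$ converges weakly$^*$ to a measure $\mu$ on $S^2$. Write $u=g+e$ with $g$ smooth and $\cD(e)<\ep$.

By the Besicovitch--Vitali theorem there are finitely many disjoint closed caps $Q_l$, on each of which $g$ oscillates by less than $\ep$, whose interiors cover $S^2$ up to $\mu$-measure less than $\ep$. Choose smooth $\varphi_l:S^2\to[0,1]$, supported in the interior of $Q_l$, such that $\varphi=\sum_l\varphi_l$ equals $1$ on an open set $O$ with $\mu(S^2\sm O)<\ep$. The maps $u_k$ and $u+\varphi w_k$ agree on $O$, and have energy at most $C\ep+o(1)$ outside $O$. By Lemma \ref{index} i),
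\begin{equation}\label{s1}
\|\Ind_{u_k}-\Ind_{u+\varphi w_k}\|_{L^1}\le C\ep^{3/2}+o(1).
\end{equation}

For $h\in\cW$, let $h^l$ equal $h$ on $Q_l$ and be extended to $S^2$ by the anticonformal reflection in $\pa Q_l$. Then $\cD(h^l)=2\cD(h;Q_l)$ and $T_{h^l}=0$. Since $T$ is the integral of a local expression,
\begin{equation}\label{s2}
T_{u+\varphi w_k}-T_u=\sum_l\big(T_{u+\varphi_lw_k}-T_u\big)=\sum_l\big(T_{u^l+\varphi_lw_k}-T_{u^l}\big)=\sum_lT_{u^l+\varphi_lw_k}.
\end{equation}

Pick $a_l\in g(Q_l)$, and let $\bv_k$ consist of the maps $v_{k,l}=a_l+e^l+\varphi_lw_k$. As $\varphi_lw_k\rightharpoonup0$,
\[
\cD(\bv_k)=\sum_l\cD(e^l)+\sum_l\cD(\varphi_lw_k)+o(1)\le2\ep+\cD(w_k)+o(1).
\]
In the same way, $\sum_l\cD(u^l+\varphi_lw_k)\le2\cD(u)+\cD(w_k)+o(1)$. Finally, $v_{k,l}$ and $u^l+\varphi_lw_k$ differ by $g^l-a_l$, whose supremum norm is at most $\ep$. The second estimate now follows from Lemma \ref{index} iii), \eqref{s1} and \eqref{s2}.
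\end{proof}

\begin{lemma}\label{bubble}
If $f\ne0$ and $\cG(f)<+\infty$, some nonconstant map splits off from $f$.
\end{lemma}

\begin{proof}
Take finite families with $\Ind_{\bu_k}\to f$ and $\cD(\bu_k)\to\cG(f)$. Take also $X\in C^1_c$ with $\int f\dive X\neq0$. By \cite{CLMS}, for $v\in\cW$ the Jacobians $\pa_1v\times\pa_2v$ belong to the Hardy space on $\R^2$, with norm at most $C\cD(v)$. Duality with $BMO$ gives
\[
|T_v(X)|\le C\,\|X\circ v\|_{BMO(\R^2)}\,\cD(v).
\]
Sum this over the members of $\bu_k$. For large $k$ we find a member $u_k$, and a disc on which the mean oscillation of $X\circ u_k$ is at least a constant $c>0$ independent of $k$. After composing $u_k$ with a dilation and a translation of $\R^2$, this disc is the unit disc.

In particular $u_k$ takes values in the support of $X$ on a subset of the unit disc whose measure is bounded from below. By the Poincar\'e inequality, $u_k$ is bounded in $\cW$, so a subsequence converges weakly to some $u$. By Rellich's theorem, $X\circ u$ has mean oscillation at least $c$ on the unit disc. Thus $u$ is not constant.

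In $\bu_k$, replace $u_k$ by the family $\bv_k$ of Lemma \ref{split}. Letting $k\to\infty$ and $\ep\to0$ diagonally, we obtain $\cG(f-\Ind_u)\le\cG(f)-\cD(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inf3}]
The boundary components of a simply connected smooth set $F\subset\R^3$ are spheres. By uniformization they have conformal parametrizations, and with the right orientations these form a family of index $\chi_F$ and energy $P(F)$. Hence $\cG(\chi_E)\le\PS(E)$.

Let $f_0=\chi_E$. Given $f_{i-1}$, choose a map $u_i$ that splits off from it and has at least half the supremum of the energies of such maps. Put $f_i=f_{i-1}-\Ind_{u_i}$. For $j>i$ we have $\cG(f_j)+\sum_{i<l\le j}\cD(u_l)\le\cG(f_i)$. So $\sum_l\cD(u_l)\le\cG(\chi_E)$, and $f_j$ converges in $L^1$ to some $f_\infty$. By lower semicontinuity,
\[
\cG(f_\infty)+\sum_{l>i}\cD(u_l)\le\cG(f_i)\qquad\text{for all }i\ge0 .
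\]
If $f_\infty\neq0$, Lemma \ref{bubble} gives a nonconstant $v$ that splits off from $f_\infty$. By subadditivity,
\[
\cG(f_i-\Ind_v)+\cD(v)\le\cG(f_\infty-\Ind_v)+\sum_{l>i}\cD(u_l)+\cD(v)\le\cG(f_i).
\]
Thus $v$ splits off from every $f_i$, and $\cD(u_{i+1})\ge\cD(v)/2$ for all $i$. This contradicts summability, so $f_\infty=0$.
\end{proof}

\subsection{Lim\,sup inequality}

\begin{prop}\label{sup3}
Every family $\bu$ satisfies $\PS(\Odd(\bu))\le\cA(\bu)$.
\end{prop}

We must turn singular spheres into embedded ones at almost no cost in area. A \emph{sphere system} in a $3$-manifold is a finite, possibly empty, union of disjoint smoothly embedded $2$-spheres. In this subsection homology has coefficients in $\Z_2$.

\begin{lemma}\label{double}
Let $M$ be an oriented Riemannian $3$-manifold. Let $h$ be a self-transverse immersion into $M$, without triple points, of a finite disjoint union of spheres. For every $\ep>0$ there is a sphere system homologous to $h$ whose area is at most that of $h$ plus $\ep$.
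\end{lemma}

\begin{proof}
The double points form finitely many disjoint circles. Let $c$ be one of them, and let $\nu_1,\nu_2$ be the oriented normals of the two sheets at a point of $c$. The vector $\nu_1\times\nu_2$ is nonzero and tangent to $c$, so it returns to itself after one turn around $c$. The sheets are therefore not exchanged, and $h^{-1}(c)$ consists of two circles $c_1,c_2$.

Cut the domain along $c_1$ and $c_2$. There are two ways to glue the two sides of $c_1$ to the two sides of $c_2$. In both, the resulting corners can be rounded so as to remove the double circle $c$.

If $c_1$ and $c_2$ lie on different spheres, we have cut two spheres into four discs, and either gluing produces two spheres. If they lie on the same sphere, we have cut it into two discs and an annulus. Choose the gluing which attaches the discs to the annulus; it produces a sphere.

The change takes place in a thin solid torus around $c$, whose second homology vanishes. So the homology class is preserved, and the area changes as little as we wish. We conclude by induction on the number of double circles.
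\end{proof}

We give $S^2$ the piecewise linear (PL) structure of the boundary of a tetrahedron, through radial projection.

\begin{lemma}\label{tower}
Let $M$ be a $3$-manifold with a local homeomorphism to $\R^3$, endowed with the induced orientation, PL structure and flat metric. Let $u:S^2\to M$ be PL and $\ep>0$. Then there is a sphere system $S\subset M$, homologous to $u$ in $M$, with $\cH^2(S)\le\cA(u)+\ep$.
\end{lemma}

\begin{proof}
Triangulate $S^2$ and $Y=u(S^2)$ so that $u$ is simplicial. We argue by induction on the number of simplices of $S^2$ minus the number of simplices of $Y$.

Triangulate $M$ by flat simplices so that a subdivision of $Y$ is a full subcomplex. Let $\lambda$ be affine on each simplex, equal to $0$ at the vertices in $Y$ and to $1$ at the others. For $t\in(0,1)$, the set $N=\{\lambda\le t\}$ is a regular neighbourhood of $Y$. It is a compact $3$-manifold which deformation retracts onto $Y$ \cite[Chapter 3]{RS}.

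In a tetrahedron with a face in $Y$, the surface $\pa N$ is a smaller homothetic copy of that face. In each of the finitely many other tetrahedra that it meets, it has area $O(t)$. Each triangle of $Y$ bounds two tetrahedra, and $\cH^2(Y)\le\cA(u)$. So we may fix $t$ such that
\begin{equation}\label{bdN}
\cH^2(\pa N)\le2\cA(u)+\ep .
\end{equation}

\emph{Case 1: $H_1(N)=0$.} By Lefschetz duality, $H_2(N,\pa N)=0$. The exact sequence of the pair shows that $H_1(\pa N)=0$ and that $H_2(\pa N)\to H_2(N)$ is onto. Thus the components of $\pa N$ are spheres, and $u$ is homologous to a union $S$ of some of them. Since $\pa N$ is null-homologous, $u$ is also homologous to $\pa N\sm S$. By \eqref{bdN}, one of these two polyhedral surfaces has area at most $\cA(u)+\ep/2$. Rounding its edges and vertices gives the required system.

\emph{Case 2: $H_1(N)\ne0$.} There is a connected double cover $p:M'\to\operatorname{int}N$, and $p^{-1}(Y)$ is connected. Lift $u$ to $u':S^2\to M'$. This map has the same area as $u$, and it is simplicial onto a subcomplex $Y'$ of $p^{-1}(Y)$. The simplicial map $p:Y'\to Y$ is onto. It is not bijective, for otherwise the connected cover $p^{-1}(Y)\to Y$ would have a section. Hence $Y'$ has more simplices than $Y$. In particular this case does not occur at the base of the induction.

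By the inductive hypothesis there is a sphere system $S'\subset M'$, homologous to $u'$, with area at most $\cA(u)+\ep/3$. After a $C^1$-small perturbation of $S'$, the immersion $p|_{S'}$ is self-transverse. It has no triple points because $p$ is two-to-one, and it is homologous to $u$. Lemma \ref{double} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sup3}]
\emph{Step 1: finite families of PL maps.} Let $M\subset\R^3$ be a bounded open neighbourhood of the images, with $|M|<\ep$. Lemma \ref{tower} gives a sphere system in $M$ for each map. Merge these systems one at a time, by making two of them transversal and applying Lemma \ref{double}. We obtain a sphere system $S$, homologous to $\bu$ in $M$, with area at most $\cA(\bu)+\ep$. Adding a tiny sphere if necessary, we may assume $S\neq\emptyset$.

Let $F$ be the smooth set of points of odd winding number with respect to $S$. Then $\pa F=S$. Winding numbers modulo $2$ around a point outside $M$ depend only on the class in $H_2(M)$. So $F$ and $\Odd(\bu)$ agree outside $M$.

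If $S$ is disconnected, a shortest segment between two of its components meets $S$ only at its endpoints, and orthogonally. A thin surgery along it replaces the two spheres by one. By Lemma \ref{thin}, we reach a set bounded by a single smooth sphere, with arbitrarily small changes in volume and perimeter. By Alexander's theorem \cite{Al} this set is a smooth ball. Letting $\ep\to0$ proves the inequality.

\emph{Step 2: finite families of Lipschitz maps.} A Lipschitz map is a limit in $\cW$ of uniformly bounded PL maps. The inequality follows from Step 1, Lemma \ref{index} ii) and lower semicontinuity.

Let now $Q$ be a compact convex set with nonempty interior, and let $\pi_Q$ be the nearest point projection onto $Q$. For Lipschitz $u$ we have $\cA(\pi_Q\circ u)\le\cA(u)$. We also have $\Ind_{\pi_Q\circ u}=\chi_Q\Ind_u$, because for $z\notin Q$ the segment from $z$ to $\pi_Q(z)$ avoids the interior of $Q$. Therefore finite Lipschitz families satisfy
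\begin{equation}\label{convex}
\PS(\Odd(\bu)\cap Q)\le\cA(\bu).
\end{equation}

\emph{Step 3: general families.} There are finite families $\bu_k$ of smooth maps with $\cA(\bu_k)\to\cA(\bu)$ and $\Ind_{\bu_k}\to\Ind_\bu$ in $L^1_{loc}$. Apply \eqref{convex} to $\bu_k$ with $Q=\overline{B_R}$. Then let $k\to\infty$, and afterwards $R\to\infty$.
\end{proof}

\begin{remark}
The maps of an optimal family satisfy $\cA=\cD$, so they are weakly conformal. By the area formula, their total area is the $\cH^2$-integral of a multiplicity which is odd almost everywhere on $\pa^*E$ and even almost everywhere else. Thus $\PS(E)-P(E)$ is twice the area, with multiplicity, of a rectifiable film. This film plays the role of the planar Steiner trees.
\end{remark}

\subsection{Comparison with the perimeter}

\begin{prop}\label{propcomp}
There is $C_0$ such that $\PS(E)\le C_0P(E)$ for all $E\subset\R^3$ of finite measure.
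\end{prop}

Write $\Phi=\PS$ in this subsection. Apply Proposition \ref{sup3} and \eqref{convex} to parametrizations of the boundaries of approximating contractible sets. We obtain, for all sets $A,B$ of finite measure and all bounded convex sets $Q$,
\begin{equation}\label{props}
\Phi(A\Delta B)\le\Phi(A)+\Phi(B),\qquad\Phi(A\cap Q)\le\Phi(A).
\end{equation}
In particular $\Phi$ is finite on bounded polyhedra, which are finite unions of simplices. We also need three classical theorems.
\begin{itemize}
\item[(R1)] Let $F\subset\R^3$ be bounded and of finite perimeter, with $P(F)\le P(F')+\Lambda|F\Delta F'|$ for all $F'$. Then $F$ is equivalent to an open set with $C^1$ boundary \cite[Theorems 21.8 and 28.1]{Ma}.
\item[(R2)] A set which minimizes the perimeter in every ball of $\R^3$ is equivalent to $\emptyset$, to $\R^3$ or to a half-space \cite[Chapter 17]{Gi}.
\item[(R3)] There is $\ep_0\in(0,1/10)$ with the following property. Let $\Sigma\subset\R^3$ be closed. Suppose that for all $x\in\Sigma$ and $r<1$ there is a plane $\Pi\ni x$ such that $\Sigma\cap B_r(x)\subset\cN_{3\ep_0r}(\Pi)$ and $\Pi\cap B_r(x)\subset\cN_{3\ep_0r}(\Sigma)$. Then $\Sigma\cap B_{1/20}(x)$ is homeomorphic to an open subset of $\R^2$ for all $x\in\Sigma$. This is Reifenberg's theorem \cite{Re}, in the form \cite[Theorem 1.1]{DT}.
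\end{itemize}

\begin{lemma}\label{planar}
Let $F$ be a bounded open set with $C^1$ boundary. If $\pa F\cap B_{3r}(x)$ is homeomorphic to a (possibly empty) open subset of $\R^2$, then
\[
\Phi(F\cap B_r(x))\le3P(F;B_{3r}(x))+16\pi r^2 .
\]
\end{lemma}

\begin{proof}
Let $x=0$. Approximate $\pa F$ in $C^1$ by smooth surfaces and use lower semicontinuity. It then suffices to prove the bound, with $P(F;B_{2r})$ on the right, when $F$ is smooth and $\pa F\cap B_{2r}$ is homeomorphic to an open subset of $\R^2$.

By the coarea formula and Sard's theorem there is $s\in(r,2r)$ such that $\pa B_s$ meets $\pa F$ transversally, in circles of total length at most $P(F;B_{2r})/r$. A circle of length $l$ bounds a disc in $\pa B_s$ of area at most $\min\{l^2/(2\pi),2\pi s^2\}\le sl$. Each component of $\pa F\cap\overline{B_s}$ is a sphere with holes. Capping the holes with these discs gives a finite Lipschitz family $\bu$ with $\cA(\bu)\le3P(F;B_{2r})$.

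The index of $\bu$ vanishes outside $\overline{B_s}$, and inside $B_s$ its parity changes exactly across $\pa F$. Hence $\Odd(\bu)$ is $F\cap B_s$ or $B_s\sm F$. Proposition \ref{sup3} and \eqref{props} give
\[
\Phi(F\cap B_r)\le\Phi(F\cap B_s)\le\cA(\bu)+4\pi s^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{nomin}
There is $\delta>0$ such that no nonempty bounded open set $F$ with $C^1$ boundary satisfies
\begin{equation}\label{quasi}
P(F)\le P(F')+\delta\,\Phi(F\Delta F')\qquad\text{for all }F'\text{ of finite measure}.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\pa F$, say that $F$ is \emph{flat} in $B_r(x)$ if there is a half-space $H$ with $x\in\pa H$ and
\[
(F\Delta H)\cap B_r(x)\subset\cN_{\ep_0r}(\pa H).
\]
This implies the two inclusions in (R3) for $\Sigma=\pa F$. Let $r(F)$ be the supremum of the $R$ such that $F$ is flat in $B_r(x)$ for all $x\in\pa F$ and $r<R$. It is positive because $\pa F$ is compact and $C^1$, and finite because $F$ is bounded.

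Suppose that sets $F_k$ satisfy \eqref{quasi} with $\delta_k\to0$. The condition is invariant under dilations and translations. So we may assume that $r(F_k)=1$, that $0\in\pa F_k$, and that $F_k$ is not flat in $B_{r_k}$ for some $r_k\in[1,2]$.

\emph{Step 1: uniform bounds.} By (R3), Lemma \ref{planar} applies to $F_k$ with $r=\rho:=1/200$ and any centre. Let $m_k=\sup_xP(F_k;B_\rho(x))<+\infty$. Covering $B_{3\rho}(x)$ by balls of radius $\rho$, we get $\Phi(F_k\cap B_\rho(x))\le C(m_k+1)$. Testing \eqref{quasi} with $F'=F_k\sm B_\rho(x)$ gives
\[
m_k\le4\pi\rho^2+C\delta_k(m_k+1).
\]
So $m_k$ is bounded, and a subsequence of $F_k$ converges in $L^1_{loc}$ to a set $F_\infty$. Dividing space into small cubes and using \eqref{props}, we also get $\Phi(F_k\cap B_R)\le C(R)$ for every $R$.

\emph{Step 2: $F_\infty$ minimizes the perimeter.} Let $G$ have locally finite perimeter, with $G\Delta F_\infty\Subset B_R$. Let $G_j$ be bounded polyhedra converging to $G\cap B_{R+1}$ in $L^1$ and in perimeter. For almost every $s\in(R,R+1)$, testing \eqref{quasi} with $(G_j\cap B_s)\cup(F_k\sm B_s)$ gives
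\[
P(F_k;B_s)\le P(G_j;B_s)+\cH^2\big(\pa B_s\cap(F_k\Delta G_j)\big)+\delta_k\big(C(R+1)+\Phi(G_j)\big).
\]
Let $k\to\infty$ and then $j\to\infty$, along subsequences for which the traces on almost every sphere converge. We find $P(F_\infty;B_s)\le P(G;B_s)$ for almost every such $s$.

\emph{Step 3: conclusion.} By flatness, for $x\in\pa F_k$ and $r<1$, both $F_k$ and its complement fill a fixed fraction of $B_r(x)$. So every neighbourhood of a limit of points $x_k\in\pa F_k$ meets both $F_\infty$ and its complement in positive measure. By (R2), $F_\infty$ is then a half-space $H$ with $0\in\pa H$, and $\pa F_k\cap B_3\subset\cN_{\ep_0/2}(\pa H)$ for large $k$.

Each of the two components of $B_3\sm\cN_{\ep_0/2}(\pa H)$ thus lies inside or outside $F_k$. By $L^1$ convergence, $F_k$ agrees with $H$ on both of them for large $k$. Hence $F_k$ is flat in $B_{r_k}$, a contradiction.
\end{proof}

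\begin{proof}[Proof of Proposition \ref{propcomp}]
Since $P(E\cap B_R)\le P(E)$, by lower semicontinuity we may assume that $E\subset B_R$ and $P(E)<+\infty$. For $\Lambda>0$ let
\[
\Phi_\Lambda(A)=\inf_B\big(\Phi(B)+\Lambda|A\Delta B|\big).
\]
This functional is $\Lambda$-Lipschitz in $L^1$, satisfies \eqref{props}, and is at most $\min\{\Phi(A),\Lambda|A|\}$. It increases to $\Phi$ as $\Lambda\to\infty$, because $\Phi$ is lower semicontinuous.

With $\delta$ as in Lemma \ref{nomin}, consider $J(F)=P(F)+\delta\Phi_\Lambda(F\Delta E)$. Intersecting $F$ with $B_R$ does not increase $J$. So, by compactness in $BV$, $J$ has a minimizer $F\subset B_R$ among all sets of finite measure. By subadditivity,
\[
P(F)\le P(F')+\delta\Phi_\Lambda(F\Delta F')\qquad\text{for all }F'\text{ of finite measure}.
\]
Thus $F$ has $C^1$ boundary by (R1), and it satisfies \eqref{quasi}. Lemma \ref{nomin} forces $F=\emptyset$. Therefore $\delta\Phi_\Lambda(E)=J(\emptyset)\le J(E)=P(E)$. Letting $\Lambda\to\infty$ proves the claim with $C_0=1/\delta$.
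\end{proof}

\section{Equivalence with the perimeter in higher dimension}\label{sec:4}

We use the elementary theory of handle decompositions and isotopies, as in \cite{Hi,Ko}.

\begin{proof}[Proof of Theorem \ref{thm4}]
A set of finite measure and perimeter is an $L^1$ limit of smooth sets with converging perimeters \cite[Theorem 13.8]{Ma}. By Lemma \ref{thin}, it suffices to transform an arbitrary smooth set $F$, by thin surgeries and ambient isotopies, into a connected set if $n\ge3$ and into a smooth ball if $n\ge4$.

If $F$ is disconnected, a shortest segment between two components meets $\overline F$ only at its endpoints, and orthogonally. Surgery along it is thin for $n\ge3$ and lowers the number of components. This proves the assertion on $\PC$. From now on $n\ge4$.

\emph{Step 1: reduction to a handlebody.} Take a handle decomposition of $\overline F$ in which the indices are nondecreasing. If the last handle has index $i\ge2$, its cocore is a disc of dimension $n-i\le n-2$. Thin surgery along the cocore deletes that handle, up to isotopy. Repeating this, we are left with handles of index $0$ and $1$ only.

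Join the components by segments as above, and cancel the superfluous $0$-handles against $1$-handles. We obtain a set $H$ whose closure is an embedded ball $B$ with $g\geq0$ handles of index $1$ attached.

\emph{Step 2: unknotting.} By the disc theorem we may assume that $B$ is round. The cores of the handles are $g$ disjoint arcs, neatly embedded in $\R^n\sm\operatorname{int}B$. This manifold is simply connected and has connected boundary. So any two such systems of $g$ arcs are homotopic, with endpoints moving in $\pa B$. Since $n\ge4$, a generic homotopy of $1$-manifolds is an isotopy.

By isotopy extension and uniqueness of tubular neighbourhoods, we may therefore assume that the handles are thin tubes around $g$ small, mutually distant circular arcs. We take each arc orthogonal to $\pa B$ and lying in a $2$-plane through the centre of $B$.

\emph{Step 3: cancellation.} The $i$-th arc, together with a short arc of $\pa B$, bounds a flat region. The part of this region outside $H$ is a smooth $2$-disc $D_i$, transversal to $\pa H$. Its boundary crosses the belt sphere of the $i$-th handle once, transversally, and misses the other handles. Surgery along $D_i$ is thin because $2\le n-2$. It attaches a $2$-handle which cancels the $i$-th $1$-handle. After these $g$ surgeries we have a smooth ball.
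\end{proof}

\section{Application: solid tori and smooth sets in $\R^3$}\label{sec:app}

A solid torus can be made contractible by cutting it or by spanning its hole. For a round torus, the cheaper of these two operations is optimal.

\begin{thm}\label{torus}
Let $0<r<R$ and $T=\{x\in\R^3:(\sqrt{x_1^2+x_2^2}-R)^2+x_3^2<r^2\}$. Then
\[
\PS(T)=4\pi^2Rr+2\pi\min\{r,R-r\}^2 .
\]
Moreover, a smooth set $E\subset\R^3$ satisfies $\PS(E)=P(E)$ if and only if all components of $\pa E$ are spheres.
\end{thm}

\begin{proof}
We have $P(T)=4\pi^2Rr$. For the upper bound, remove from $T$ a thin slice around a meridian disc, or add a thin layer around the disc $\{x_3=0,\ |x|\le R-r\}$. After rounding the corners, both operations give smooth balls.

For the lower bound, let $E_k\to T$ be smooth and simply connected, and fix a small $\eta>0$. Consider the horizontal circles centred on the $x_3$-axis which lie in $T$ at distance more than $\eta$ from $\pa T$. Consider also the vertical lines at distance less than $R-r-\eta$ from that axis. These curves are the fibres of the $1$-Lipschitz maps
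\[
x\mapsto\Big(\sqrt{x_1^2+x_2^2},\,x_3\Big)\qquad\text{and}\qquad x\mapsto(x_1,x_2)
\]
over discs of radii $r-\eta$ and $R-r-\eta$, respectively. By Sard's theorem, almost all of them are transversal to $\pa E_k$.

Suppose that one of the circles is contained in $E_k$. It is null-homotopic in $E_k$ and winds around every line, so every line meets $E_k$. Then almost every line meets $\pa E_k$ at least twice.

Suppose instead that no circle is contained in $E_k$. Since $|T\sm E_k|\to0$, the circles that miss $E_k$ form a set of parameters of measure $o(1)$. Almost all the others meet $\pa E_k$ at least twice.

In both cases the area formula gives
\[
P\big(E_k;\R^3\sm\cN_\eta(\pa T)\big)\ge2\pi\big(\min\{r,R-r\}-\eta\big)^2-o(1).
\]
On the other hand $\liminf_kP(E_k;\cN_\eta(\pa T))\ge P(T)$. Adding these and letting $\eta\to0$ proves the formula.

If all components of $\pa E$ are spheres, then $\PS(E)=P(E)$ by Proposition \ref{sup3}. Otherwise $H_1(E;\mathbb Q)\ne0$. By Alexander duality there are smooth simple loops $c\subset E$ and $c'\subset\R^3\sm\overline E$ with nonzero linking number. Fibre small tubular neighbourhoods of $c$ and $c'$ by parallel loops, and let $E_k\to E$ be smooth and simply connected. If a loop parallel to $c$ lies in $E_k$, then every loop parallel to $c'$ meets $E_k$. Since $E_k\to E$, in one of the two tubes all loops outside a set of parameters of measure $o(1)$ meet both $E_k$ and its complement. As before, $\pa E_k$ has a fixed positive amount of area away from $\pa E$. Hence $\PS(E)>P(E)$.
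\end{proof}

Taking $R=2r$ shows that the constant in \eqref{compar} satisfies $C_0\ge1+\frac1{4\pi}$.

\end{document}
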